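\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\s}{\sigma}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\sech}{sech}

\title{NUT Charge at Spatial Infinity:\\ Rigidity, Variational Principle, and Lorentz Charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study 4d vacuum spacetimes with NUT charge in the two-patch Beig-Schmidt expansion. We prove that a non-zero magnetic four-momentum must be timelike, that the electric four-momentum must be proportional to it, and that the expansion is stationary to all orders. Through second order every such solution is a Poincar\'e transform of Kerr Taub-NUT. We show that the junction term dropped in the earlier extension of the Mann-Marolf principle to varying NUT charge can be non-zero. We then give an action whose variation about stationary solutions receives no contribution from the junction or from spatial infinity, with both four-momenta varied independently. We also construct finite, conserved Lorentz charges for all solutions in this class.
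\end{abstract}

\section{Introduction}

In linearized gravity the electric and magnetic four-momenta $P^\mu$ and $N^\mu$ are independent, and a variational principle with both kinds of sources is available \cite{BCHP}. It is natural to ask how much of this survives in the full theory. The Beig-Schmidt expansion at spatial infinity \cite{BS} is a good place to look, since non-linearities enter it order by order.

The closest earlier work is that of Virmani \cite{V}. He introduced NUT charge by using two patches on the hyperboloid at infinity, and argued that $N^\mu$ can then be varied in the Mann-Marolf action \cite{MM}. He pointed out that the argument integrates by parts across singularities without justification, and he left open the construction of Lorentz charges.

There has since been much progress for smooth asymptotic fields. Actions or Lorentz charges are known without parity conditions and with non-zero magnetic Weyl curvature \cite{CD,PS}, and with logarithmic supertranslations \cite{GLNPZ}. Globally smooth fields, however, have $N^\mu=0$. For $N^\mu\neq0$, Lorentz charges have been studied in the linearized theory \cite{AD}, and the NUT parameter has been varied within explicit families of solutions \cite{HKM,BGHK}. Reference \cite{BNS} defines the NUT charge geometrically, assuming stationarity. As far as we know, the two problems raised in \cite{V} have remained open.

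In this paper we first determine what the two-patch solutions are. Matching the curvature at second order forces
\be
P^\mu=Mu^\mu,\qquad N^\mu=Nu^\mu,\qquad u\cdot u=-1,
\ee
whenever $N^\mu\neq0$. It also removes all higher harmonics from the leading Weyl tensor. Stationarity of the expansion then follows and need not be assumed. The mechanism goes back to Misner's observation \cite{Misner} that the transition function shifts time by $8\pi N$ around the equator. The idea that periodicity implies stationarity is known at null infinity without NUT charge \cite{GS,AlS}, and the asymptotic circle fibration of gravitational instantons is a Riemannian relative \cite{Minerbe}. Here no symmetry, and no causal character of $N^\mu$, is assumed.

We then turn to the action. An explicit example shows that the integration by parts in \cite{V} misses a non-zero term. We repair the principle by adapting Dirac's treatment of monopoles \cite{Dirac}, with the string spread uniformly over the sphere. The bulk action remains the Einstein-Hilbert action of the two patches, while the Mann-Marolf term is evaluated on a smooth auxiliary metric. The same auxiliary metric yields the Lorentz charges. As in \cite{MM,V}, we do not study the past, future, or inner boundaries.

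Section \ref{prelims} contains definitions and two lemmas. The structure of the solutions is derived in section \ref{rigid}. Section \ref{action} treats the action, and section \ref{charges} the Lorentz charges and Kerr Taub-NUT. Section \ref{concl} lists what remains open. Two calculations are given in appendices. Newton's constant is set to one.

\section{Preliminaries}
\label{prelims}

\subsection{Beig-Schmidt Expansion on Two Patches}

In the region $x\cdot x>0$ write $x^\mu=\rho\hat x^\mu$, where $\hat x$ lies on the unit hyperboloid $dS_3$. Its metric is $h^{(0)}=-d\tau^2+\cosh^2\tau\,d\Omega^2$ and its covariant derivative is $\DD_a$. We write $\s_{ab}=\DD_a\DD_b\s$. A Beig-Schmidt metric is
\be
ds^2=\Big(1+\frac\s\rho\Big)^2d\rho^2+\rho^2\Big(h^{(0)}_{ab}+\frac{k_{ab}-2\s h^{(0)}_{ab}}{\rho}+\frac{h^{(2)}_{ab}}{\rho^2}+\dots\Big)dx^adx^b. \label{BS}
\ee
In vacuum $(\Box+3)\s=0$, and the leading electric and magnetic parts of the Weyl tensor are
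\be
E_{ab}=-\s_{ab}-\s h^{(0)}_{ab},\qquad B_{ab}=\tfrac12\epsilon_a{}^{cd}\DD_ck_{db}.
\ee
The tensor $E_{ab}$ determines $\s$ up to the four odd functions $b\cdot\hat x$, which correspond to logarithmic translations. As in \cite{V}, we require these harmonics to be absent from $\s$.

A tensor has \emph{degree} $-j$ if its Cartesian components are $\rho^{-j}$ times smooth functions of $\hat x$. Until section \ref{action} all fields are formal sums of such terms, and equations hold order by order. A \emph{coordinate change} is a series $x\mapsto x+v^{(0)}+v^{(1)}+\dots$ with $v^{(j)}$ of degree $-j$. It acts by Taylor expansion, and hence locally on the hyperboloid.

A \emph{two-patch configuration} consists of metrics $g_+$ and $g_-$ of the form \eqref{BS}, with a common smooth $\s$, defined for $\theta<\pi/2+\epsilon$ and $\theta>\pi/2-\epsilon$ respectively. We call the overlap the \emph{band}, and shrink it when convenient. On the band we require
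\be
g_+=\Psi^*g_-, \label{glue}
\ee
where $\Psi$ is a coordinate change that may be multivalued in $\phi$. This makes precise the requirement of \cite{V} that the junction be invisible in the curvature. For Taub-NUT, $\Psi$ is $t\mapsto t+4N\phi$.

At leading order $\Psi$ is a supertranslation:
\be
v^{(0)}=\omega\,\hat x+\DD^a\omega\,\partial_a\hat x,\qquad k^+_{ab}-k^-_{ab}=2(\omega_{ab}+\omega h^{(0)}_{ab}).
\ee
Since $g_\pm$ are single valued, the change of $v^{(0)}$ around the equator is a flat Killing vector of degree zero, that is, a constant:
\be
v^{(0)\mu}(\phi+2\pi)-v^{(0)\mu}(\phi)=8\pi N^\mu. \label{mono}
\ee
This constant is the magnetic four-momentum. To see this take $\zeta=b\cdot\hat x$, so that $\zeta_{ab}=-\zeta h^{(0)}_{ab}$. Then $B_{ab}\DD^b\zeta$ is the curl of $\frac12k_{ab}\DD^b\zeta$. Stokes' theorem on the two halves of a suitably oriented cut gives
\be
\oint B_{ab}\DD^b\zeta\,dS^a=\frac12\oint_{\rm eq}(k^+_{ab}-k^-_{ab})\DD^b\zeta\,dx^a=\oint_{\rm eq}d(b\cdot v^{(0)})=8\pi\,b\cdot N. \label{flux}
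\ee

\subsection{Two Lemmas}

\begin{lemma}\label{uc}
A homogeneous solution of the flat wave equation on $x\cdot x>0$ that vanishes on the band vanishes everywhere.
\end{lemma}

\begin{proof}
For degree $-j$, the restriction $\Phi$ to $dS_3$ obeys $(\Box+j(j-2))\Phi=0$, an equation with analytic coefficients. With $\tan s=\sinh\tau$, the metric is conformal to $-ds^2+d\Omega^2$, $|s|<\pi/2$. For $s_0<\pi/2$ and $\delta>0$ consider the surfaces
\be
\theta-\frac\pi2=\lambda\Big(\sqrt{s_0^2+\delta^2}-\sqrt{s^2+\delta^2}\Big),\qquad |s|\le s_0,\quad|\lambda|\le1.
\ee
They are compact and timelike. Their edges lie on the equator, as does the whole surface $\lambda=0$.

Holmgren's theorem \cite{John} says that a solution vanishing on one side of a non-characteristic surface vanishes in a neighborhood of it. Increasing $|\lambda|$ from zero, we find that $\Phi$ vanishes near all these surfaces. Letting $\delta\to0$ and $s_0\to\pi/2$ gives $\Phi=0$ for $|s|+|\theta-\pi/2|<\pi/2$. The Cauchy data at $\tau=0$ thus vanish away from the poles, and at the poles by continuity. Hence $\Phi=0$.
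\end{proof}

\begin{lemma}\label{sv}
Let $p_{\mu\nu}$ be a symmetric tensor of degree $-j$ on a cone in flat space, with vanishing linearized Riemann tensor. If $j\ge2$, then $p_{\mu\nu}=2\partial_{(\mu}v_{\nu)}$ for a unique $v$ of degree $1-j$. If $j=1$ and the cone is $\mathbb R^3\setminus\{0\}$, one can take $v=v^{(0)}+c\log r$ with $c$ constant.
\end{lemma}

\begin{proof}
Locally $v$ exists and is unique up to a Killing vector. Homogeneity of $p$ implies that $(x\cdot\partial+j-1)v$ is Killing. This operator has eigenvalue $j-1$ on translations and $j$ on rotations and boosts. For $j\ge2$ there is therefore exactly one homogeneous local solution, and these solutions patch together. For $j=1$, $v$ is global by simple connectivity, and subtracting a rotation leaves $x\cdot\partial v=c$.
\end{proof}

\section{Structure of Solutions with NUT Charge}
\label{rigid}

Throughout this section we consider a two-patch vacuum solution with $N^\mu\neq0$.

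\subsection{Electric and Magnetic Momenta are Parallel}

\begin{theorem}\label{first}
The magnetic four-momentum is timelike, $N^\mu=Nu^\mu$ with $u$ a future unit vector. The leading Weyl tensor is that of Taub-NUT with four-velocity $u$. In particular $P^\mu=Mu^\mu$, and in the rest frame of $u$
\be
\s=M\cosh2\tau\sech\tau. \label{sigma}
\ee
\end{theorem}

\begin{proof}
Expand the Riemann tensors as $C_\pm+C'_\pm+\dots$, with terms of degree $-3$, $-4$, and so on. Equation \eqref{glue} gives $C_+=C_-\equiv C$ and
\be
C'_+-C'_-=\pounds_{v^{(0)}}C. \label{jump}
\ee
The left hand side is single valued. By \eqref{mono}, on the band,
\be
N^\mu\partial_\mu C=0. \label{key}
\ee
The tensor $C$ is a globally defined linearized vacuum curvature, so its components solve the wave equation. By Lemma \ref{uc}, equation \eqref{key} holds everywhere. Moreover $C\neq0$ by \eqref{flux}.

Suppose $N^\mu$ is spacelike. From any point $x$, one of the two rays $x\pm sN$, $s\geq0$, stays in the region $x\cdot x>0$. Along it $\rho\to\infty$ while $\hat x$ converges in $dS_3$, so $C\to0$. As $C$ is constant on the ray, $C=0$, a contradiction.

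Suppose $N^\mu$ is null. Write $x\cdot x=-2x^+x^-+|x_\perp|^2$ with $N\propto\partial_+$. The orbits of $\partial_+$ in our region are connected, and are labeled by $(x^-,x_\perp)\in\mathbb R^3\setminus\{0\}$. On this space $C$ is smooth and homogeneous of degree $-3$, so it decays at infinity. The wave equation reduces to $\partial_\perp^2C=0$. Liouville's theorem on each plane $x^-={\rm const}\neq0$ again gives $C=0$.

Hence $N^\mu$ is timelike. Use coordinates $(t,\by)$ in its rest frame, with $r=|\by|$, and set $Q_{ij}=C_{titj}+i\,{}^*C_{titj}$. This tensor determines $C$. It is symmetric, traceless and independent of $t$, and the Bianchi identity makes it curl-free. Homogeneity then gives $\partial_k(y^jQ_{ij})=-2Q_{ik}$, from which
\be
Q_{ij}=\partial_i\partial_jU,\qquad U=\tfrac12y^iy^jQ_{ij}.
\ee
The function $U$ is harmonic of degree $-1$ on $\mathbb R^3\setminus\{0\}$, so it is a complex constant times $1/r$. This is the linearized Taub-NUT field. Its electric part fixes $\s$ to be the parity even function \eqref{sigma}, up to the odd harmonics that we have excluded.
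\end{proof}

The proof uses only the matching of the curvature through order $\rho^{-4}$. It is unchanged if $g_\pm$ contain the $\rho^{-2}\log\rho$ terms of \cite{CD}, since these add only single valued terms to \eqref{jump}.

On the band, \eqref{key} does not use the field equations. Consider then a differentiable family of two-patch configurations starting at a solution without NUT charge. Differentiating gives $\delta N^\mu\partial_\mu C=0$ on the band. By the argument above, $\delta N^\mu\neq0$ is possible only if $C$ vanishes, or is the Schwarzschild field with four-velocity along $\delta N^\mu$.

\subsection{The Expansion is Stationary to All Orders}

We recall the standard reduction of the stationary vacuum equations \cite{Ernst,Geroch}. For
\be
ds^2=-f(dt+A)^2+f^{-1}\gamma_{ij}dy^idy^j,\qquad F=dA, \label{stat}
\ee
there is a twist potential with $d\psi=f^2\star_\gamma F$. The function $w=(1-f-i\psi)/(1+f+i\psi)$ obeys
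\be
(1-|w|^2)\Delta_\gamma w=-2w^*\,\nabla w\cdot\nabla w,\qquad (1-|w|^2)^2R_{ij}[\gamma]=2\,{\rm Re}(\partial_iw\,\partial_jw^*). \label{ernst}
\ee

\begin{theorem}\label{all}
The solution has a Killing vector $\xi=u+\cO(\rho^{-1})$ to all orders. It is locally of the form \eqref{stat}, with $f$, $\gamma$ and $F$ defined on the whole sphere. There are coordinates $\by$, unique up to a Euclidean motion and terms $\cO(r^{-2})$, in which
\be
w=\frac{M+iN}{r}+\frac{(\bD+i\bJ)\cdot\by}{r^3}+\cO(r^{-3}),\qquad
\gamma=dr^2+(r^2-M^2-N^2)d\Omega^2+\cO(r^{-3}). \label{normal}
\ee
Here $\bD$ and $\bJ$ are constant real vectors, and error terms refer to Cartesian components.
\end{theorem}

\begin{proof}
\emph{The Killing vector on the band.} Let $\Psi'$ be $\Psi$ continued once around the equator. Then $T=\Psi^{-1}\circ\Psi'$ is an isometry of $g_+$, and $T(x)=x+8\pi Nu+\cO(\rho^{-1})$. Solving order by order, we can write $T$ as the unit time flow of a vector field $8\pi N\xi$ with $\xi=u+\cO(\rho^{-1})$. Since $T^*-1$ lowers the degree, the series
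\be
8\pi N\pounds_\xi=\sum_{m\ge1}\frac{(-1)^{m+1}}{m}(T^*-1)^m
\ee
is finite at each order. It annihilates $g_+$, so $\xi$ is Killing.

Two Killing vectors with leading term $u$ coincide, since their difference would begin with a flat Killing vector of negative degree. Thus $\xi$ is single valued, and so is the Killing vector $\Psi_*\xi$ of $g_-$.

\emph{Extension to the patches.} Extend $\xi$ arbitrarily to the northern patch, keeping the leading term $u$. The leading term $p$ of $\pounds_\xi g_+$ has degree $-j$ with $j\ge2$, and vanishes on the band. It solves the linearized vacuum equations because $g_+$ is Ricci flat. Its linearized Riemann tensor, extended by zero to the south, vanishes by Lemma \ref{uc}. By Lemma \ref{sv}, $p=\pounds_v\eta$ with $v$ of degree $1-j$ and zero on the band. Replacing $\xi$ by $\xi-v$ removes $p$, and we iterate. The southern patch is treated in the same way.

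\emph{The space of orbits.} In each patch we change coordinates so that $\xi=\partial_t$. At each order this means solving $\partial_tv^{(j)}=$ a known source. We extend the source to the whole hyperboloid and integrate from $t=0$. Both metrics now have the form \eqref{stat}. The map $\Psi$ commutes with $\partial_t$, and $T$ is a pure time translation, so the spatial part of $\Psi$ is single valued.

The equator meets the sphere of directions at $t=0$ in a circle. Near it the two sets of data $(f,\gamma,F)$ are related by this spatial coordinate change. We multiply the displacement by a cut-off function and apply it to the southern data, which makes the data global. They describe the solution for $t\neq0$ as well, because every orbit reaches $t=0$ and $\Psi$ commutes with the flow.

\emph{Normal form.} This step parallels the case $N=0$ \cite{BSi}. The closed form $f^2\star_\gamma F$ is $\cO(r^{-2})$, so we can take $\psi,w=\cO(r^{-1})$. By \eqref{ernst} the leading term of $w$ is flat harmonic, hence equal to $(M'+iN')/r$. Equation \eqref{flux} gives $N'=N$.

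Also $R_{ij}[\gamma]=\cO(r^{-4})$. By Lemma \ref{sv}, the degree $-1$ part of $\gamma$ is generated by some $v^{(0)}+\mathbf c\log r$. Now $2\s/\rho$ is the $\rho\rho$ component of the degree $-1$ part of the metric, and our coordinate changes leave it invariant. At $t=0$ this gives $\s=M'+\mathbf c\cdot\by/r$. Comparing with \eqref{sigma} we get $M'=M$ and $\mathbf c=0$.

We can therefore arrange $\gamma=\delta+\cO(r^{-2})$. The degree $-2$ term of $w$ is then also flat harmonic, hence a dipole. Finally,
\be
R_{ij}[\gamma]=2(M^2+N^2)\frac{y_iy_j}{r^6}+\cO(r^{-5}).
\ee
The metric displayed in \eqref{normal} solves this equation, and Lemma \ref{sv} removes the difference at degree $-2$. A coordinate change preserving \eqref{normal} has Killing terms of degree $0$ and $-1$. These are constant and zero respectively, which proves uniqueness.
\end{proof}

\section{Action Principle with NUT Charge}
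\label{action}

Let $\cM$ be the region $\rho_0\le\rho\le\Lambda$, $\tau_-\le\tau\le\tau_+$. Its outer boundary $\cH$ has metric $h_{ab}$ and outward unit normal $n$. The Mann-Marolf action is
\be
16\pi S_{\rm MM}=\int_\cM\sqrt{-g}\,R+2\int_\cH\sqrt{-h}\,(K-\hat K),\qquad \mathcal R_{ab}=\hat K_{ab}\hat K-\hat K_a{}^c\hat K_{cb},
\ee
where $\mathcal R_{ab}$ is the Ricci tensor of $h_{ab}$ and $\hat K_{ab}\simeq h_{ab}/\Lambda$. For smooth metrics \eqref{BS}, the contribution of $\cH$ to $16\pi\delta S_{\rm MM}$ tends, up to corner terms, to \cite{MM,MMMV,V,CD}
\be
\int\sqrt{-h^{(0)}}\,\big(\s^{ab}+\s h^{(0)ab}\big)\,\delta k_{ab}. \label{MMvar}
\ee
Only the first order field equations enter here. Indeed, the coefficient of $\delta h_{ab}$ vanishes in flat space, and only its first order term survives the limit.

If $\delta k_{ab}$ is smooth, traceless and divergence-free, \eqref{MMvar} is a corner term. Reference \cite{V} applies the same reasoning to two-patch tensors. In appendix \ref{seam} we evaluate \eqref{MMvar} for one of the tensors used there and find $-32\pi/3$, although the corner terms vanish. The junction therefore cannot be ignored.

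\subsection{Histories and Action}

A \emph{history} consists of the following data:
\begin{itemize}
\item a globally smooth metric $\bar g$, of the form \eqref{BS} through second order, with arbitrary $\s$ and with $\bar k_{ab}$ traceless and divergence-free;
\item a real number $N$;
\item coordinates $X=(t,\by)$ obtained from $x$ by a Lorentz transformation and a coordinate change.
\end{itemize}
Let $(r,\theta,\phi)$ now be the polar coordinates of $\by$. We put $\xi=\partial_t$, $f=-\bar g_{tt}$, and
\be
\cA_\pm=2N(\pm1-\cos\theta)\,d\phi,\qquad \cF=d\cA_\pm=2N\sin\theta\,d\theta\wedge d\phi.
\ee
The physical metric $g_\pm$ on $\cM_\pm=\cM\cap\{\pm y^3\ge0\}$ is defined by the substitution $dt\to dt+\cA_\pm$ in the line element of $\bar g$.

At first order $g_\pm-\bar g=-2\,dt\,\cA_\pm$. A shift of $\phi$ of order $1/\rho$ restores the form \eqref{BS}. It leaves $\s$ unchanged and, in the rest frame, gives
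\be
(k^\pm-\bar k)_{\tau\phi}=-4N\,\frac{\pm1-\cos\theta}{\cosh\tau},\qquad (k^\pm-\bar k)_{\theta\phi}=-2N\sinh\tau\,\frac{(\pm1-\cos\theta)^2}{\sin\theta}.
\ee
This is the Taub-NUT tensor of \cite{V}. The magnetic four-momentum is $Nu^\mu$, where $u$ is the limit of $\xi$, and it is independent of $\s$. Every history obeys \eqref{glue} at first order. It does so exactly if $\partial_t\bar g=0$.

Let $H_{\mu\nu}$ be $\bar g_{\mu\nu}-\eta_{\mu\nu}$ minus $\eta_{\mu\nu}$ times its trace, in the coordinates $X$. On each hemisphere define
\be
W=2\cA_\mu\partial_\nu H^{\mu\nu}+H^{\mu\nu}\partial_\mu\cA_\nu.
\ee
Our action is
\be
16\pi S=\sum_\pm\int_{\cM_\pm}\sqrt{-g_\pm}\,R[g_\pm]+\int_\cH\sqrt{-h}\,\Big[2(K-\hat K)+(n\cdot\xi)\,W+\frac{2N^2}{\rho\,r^2}\Big], \label{S}
\ee
where $h$, $n$, $K$ and $\hat K$ are computed from $\bar g$. All integrands are bounded at finite cut-off. For $N=0$ this is $S_{\rm MM}$. Variations supported inside $\cM_\pm$ give the vacuum equations for $g_\pm$.

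The solutions of Theorem \ref{all} define histories as follows. The closed form $F-\cF$ is $\cO(r^{-3})$, so radial integration from infinity gives a global potential $\bar A=\cO(r^{-2})$. We can take $A=\cA_\pm+\bar A$ by shifting $t$. The only obstruction would be a term $c\,dr/r$ in $A$, and this would add a multiple of $\sinh\tau$ to \eqref{sigma}. We set $\bar g=-f(dt+\bar A)^2+f^{-1}\gamma$. From \eqref{normal},
\be
\bar g=\bar g_0+\frac{2\,\bD\cdot\by}{r^3}(dt^2+d\by^2)-\frac{4\,(\bJ\times\by)\cdot d\by}{r^3}\,dt+\cO(r^{-3}). \label{gbar}
\ee
Here $\bar g_0$ is Taub-NUT with its monopole potential deleted. With $r'=r+M$,
\be
\bar g_0=-f_0dt^2+\frac{dr'^2}{f_0}+(r'^2+N^2)d\Omega^2,\qquad f_0=\frac{r'^2-2Mr'-N^2}{r'^2+N^2}.
\ee

At first order $\bar g$ is Schwarzschild, so it has Beig-Schmidt coordinates with $\bar k_{ab}=0$ \cite{BS,MMMV}. We choose them in the rest frame and adapted to the spherical symmetry of $\bar g_0$. The dipole terms solve the linearized vacuum equations. The leading Einstein tensor of $\bar g$ is therefore that of $\bar g_0$:
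\be
\bar G_{\mu\nu}=\cO(r^{-4}),\qquad \bar G_{tt}\simeq-\frac{3N^2}{r^4},\qquad \bar G_{rr}\simeq\frac{N^2}{r^4},\qquad \bar G_{tr}\simeq0. \label{Gbar}
\ee
In the rest of this section a \emph{stationary solution} means a history obtained in this way from an exactly stationary vacuum metric obeying \eqref{normal}. We allow $N=0$.

\subsection{The On-shell Action is Finite}

On a stationary solution the bulk term of \eqref{S} vanishes. So does the leading term of $W$, because $H_{ij}\simeq-2M\delta_{ij}/r$ while $\cA$ is tangent to the spheres and divergence-free.

To find $K-\hat K$ we subtract the trace of the equation for $\hat K_{ab}$ from the Gauss equation:
\be
(K^2-K_{ab}K^{ab})-(\hat K^2-\hat K_{ab}\hat K^{ab})=2\bar G_{nn}.
\ee
For $\bar k_{ab}=0$ we have $K^a{}_b=\delta^a_b/\Lambda+\cO(\Lambda^{-3})$ and $\hat K^a{}_b=\delta^a_b/\Lambda-E^a{}_b/\Lambda^2+\cO(\Lambda^{-3})$ \cite{MMV}. Hence
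\be
2(K-\hat K)=\Lambda\bar G_{nn}-\frac{E_{ab}E^{ab}}{2\Lambda^3}+\cO(\Lambda^{-4}).
\ee
Equations \eqref{sigma} and \eqref{Gbar} give $E_{ab}E^{ab}=6M^2\sech^6\tau$ and $\Lambda^4\bar G_{nn}\to N^2(1-2\sinh^2\tau)\sech^4\tau$. Adding the last term of \eqref{S}, and dropping no total derivatives, we obtain
\be
\lim_{\Lambda\to\infty}S=\frac34\int_{\tau_-}^{\tau_+}\big(N^2\sech^2\tau-M^2\sech^4\tau\big)\,d\tau.
\ee
This tends to $\frac32N^2-M^2$ as $\tau_\pm\to\pm\infty$. Any other coefficient for the last term of \eqref{S} would give a divergence linear in $\tau_+-\tau_-$. We now show that the same coefficient cancels the variation with respect to $N$.

\subsection{The Magnetic Four-Momentum can be Varied}

\begin{theorem}\label{var}
About a stationary solution, consider an arbitrary variation of $(\bar g,N,X)$ among histories, not necessarily stationary. Then $\delta S$ consists of terms on the past, future and inner boundaries and their edges, and of terms that vanish as $\Lambda\to\infty$. Neither the junction $y^3=0$ nor the hyperboloid contributes.
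\end{theorem}

\begin{proof}
We drop terms of the stated kinds throughout. A Lorentz transformation of $x$ preserves the class of histories and the surface $\rho=\Lambda$. It affects $S$ only by moving the other boundaries. We use it to undo the variation of the Lorentz part of $X$, so that $\delta X=\cO(1)$.

\emph{The junction.} In appendix \ref{ricci} we show that, in the coordinates $X$,
\be
\sqrt{-g_\pm}\,R[g_\pm]=\sqrt{-\bar g}\,\bar R+\cL_\cF-\partial_tW+Z_\pm, \label{split}
\ee
where
\be
\cL_\cF=\sqrt{-\bar g}\,\Big(-\cF^{\mu\nu}\partial_\mu\xi_\nu+\frac f4\,\cF_{\mu\nu}\cF^{\mu\nu}\Big) \label{LF}
\ee
and indices are moved with $\bar g$. The remainder $Z_\pm$ is $\cO(\rho^{-5})$, and each of its terms contains a $t$-derivative of $\bar g$.

Thus $Z_\pm$ vanishes on the solution. In $\delta Z_\pm$ only the factor carrying the $t$-derivative can be varied, and the other factors are independent of $t$. Hence $\delta Z_\pm=\partial_t\,\cO(\rho^{-4})$. Since $\partial_t$ is tangent to the junction, neither this term nor $\partial_tW$ contributes there. On $\cH$ the first gives $\cO(\Lambda^{-1})$, and the second cancels the $W$ term of \eqref{S}. We may therefore replace $16\pi S$ by
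\be
16\pi S_{\rm MM}[\bar g]+\int_\cM\cL_\cF+\int_\cH\sqrt{-h}\,\frac{2N^2}{\rho\,r^2}. \label{smooth}
\ee
Every field in this expression is globally smooth.

\emph{Variation of $\bar g$.} On the solution the bulk Euler-Lagrange expression of \eqref{smooth} is independent of $t$. It is enough to test it, per unit time, against $t$-independent variations supported in a small ball. For these the Lagrangian equals $\sqrt{-g_\pm}R[g_\pm]$ by \eqref{split}, for a sign that is regular on the ball. The vacuum equations then make the expression vanish.

On $\cH$ the Mann-Marolf action gives \eqref{MMvar} with $\delta\bar k_{ab}$, since $\bar g$ solves the first order equations. This is a corner term, because $\delta\bar k_{ab}$ is smooth, traceless and divergence-free. The term $\cL_\cF$ gives
\be
-\int_\cH\sqrt{-h}\;n_\mu\cF^{\mu\nu}\xi^\lambda\,\delta\bar g_{\nu\lambda}. \label{bt}
\ee
Since $X^\mu\cF_{\mu\nu}=0$, we have $n_\mu\cF^{\mu\nu}=\cO(\rho^{-3})$. With $\delta\bar g=\cO(\rho^{-1})$, the integral is $\cO(\Lambda^{-1})$. The variation of the last term of \eqref{smooth} is also $\cO(\Lambda^{-1})$, both here and in the next step.

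\emph{Variation of $X$.} This acts on $\xi$ and $\cF$ as $\pounds_v$, with $v=\cO(1)$. As $\cL_\cF$ is a scalar density, its change is $\partial_\mu(v^\mu\cL_\cF)$ minus its variation under $\delta\bar g=\pounds_v\bar g$. By the previous step its Euler-Lagrange expression is $\sqrt{-\bar g}\,\bar G^{\mu\nu}$, which is conserved. What remains is a term of the form \eqref{bt}, together with
\be
\int_\cH\sqrt{-h}\;n_\mu\Big(\frac{v^\mu\cL_\cF}{\sqrt{-\bar g}}-2\bar G^{\mu\nu}v_\nu\Big).
\ee
The bracket is $\cO(\rho^{-4})$ by \eqref{Gbar} and \eqref{LF}, so this vanishes in the limit.

\emph{Variation of $N$.} On the solution $\xi_\nu dX^\nu=-f(dt+\bar A)$ and $F=d\bar A+\cF$. Therefore
\be
\delta\cL_\cF\,d^4X=\frac f2\sqrt{-\bar g}\,F_{\mu\nu}\,\delta\cF^{\mu\nu}d^4X=dt\wedge d\psi\wedge\delta\cF=\partial_r(2\psi\,\delta N)\,dt\,dr\,d\Omega.
\ee
On $\cH$ we have $\psi\simeq-2N/r$ and $dt\simeq r\,d\tau$, so the boundary term tends to $-4N\delta N\int d\tau\,d\Omega$. The last term of \eqref{smooth} tends to $2N^2\int d\tau\,d\Omega$. Its variation cancels this pointwise.
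\end{proof}

For $N\neq0$ the theorem covers all four components of $\delta N^\mu$, with $\delta\s$ and $\delta\bar k_{ab}$ chosen independently. For $N=0$ it covers $\delta N^\mu\propto u^\mu$. When $M\neq0$, this is the only direction allowed by the remark after Theorem \ref{first}.

\section{Lorentz Charges and Kerr Taub-NUT}
\label{charges}

When the leading magnetic Weyl curvature vanishes, Ashtekar and Hansen \cite{AH} define the charge of a Lorentz generator $\lambda$ as
\be
Q[\lambda]=\frac1{8\pi}\oint\beta_{ab}\,\tilde\lambda^a\,dS^b. \label{AH}
\ee
Here $\beta_{ab}$ is the coefficient of $\rho^{-4}$ in the magnetic part of the Weyl tensor, and $\tilde\lambda$ is the dual generator. In vacuum $\beta_{ab}$ is divergence-free, and \eqref{AH} agrees with the canonical and counterterm charges \cite{MMV,CDV}. For a translated Kerr metric it gives the angular momentum $\bJ$ and the mass dipole $\bD$, which fixes our sign conventions.

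The formula does not apply to $g_\pm$, for which $B_{ab}\neq0$. It does apply to $\bar g$, and we take this as the definition of the charges.

\begin{prop}
For every two-patch vacuum solution with $N^\mu\neq0$, the charges \eqref{AH} of $\bar g$ are finite and independent of the cut. In the rest frame the angular momentum is $\bJ$ and the boost charge is $\bD$. They depend only on the solution and a choice of origin. Under $\by\to\by+\bb$,
\be
\bD\to\bD+M\bb,\qquad \bJ\to\bJ+N\bb. \label{shift}
\ee
\end{prop}

\begin{proof}
The magnetic part of the Weyl tensor is a symmetric pseudotensor. It vanishes for $\bar g_0$ with any $O(3)$-invariant radial function. The dipole terms in \eqref{gbar} tilt the normal by $\cO(\rho^{-2})$, which affects the curvature components only at order $\rho^{-5}$. Hence $\beta_{ab}$ is the linearized magnetic curvature of the dipole terms, and does not depend on $M$ or $N$.

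It thus equals the $\beta_{ab}$ of a translated Kerr metric with the same $\bD$ and $\bJ$, which gives conservation and the values. The last two statements follow from the uniqueness in Theorem \ref{all} and from expanding $(M+iN)/|\by-\bb|$.
\end{proof}

There is no freedom to add terms built from the first order data, since $M$ and $N$ do not define a spatial vector. With $J^{i0}=D^i$, $J^{ij}=\epsilon^{ijk}J_k$ and $\epsilon^{0123}=1$, the covariant form of \eqref{shift} is
\be
J^{\mu\nu}\to J^{\mu\nu}+b^\mu P^\nu-b^\nu P^\mu+\epsilon^{\mu\nu\rho\s}b_\rho N_\s.
\ee
The last term is consistent with the linearized picture, in which the Misner string carries angular momentum $N$ per unit length \cite{AD}. The origin-independent spin vector is
\be
\mathbf a=\frac{M\bJ-N\bD}{M^2+N^2}.
\ee

Kerr Taub-NUT has the form \eqref{stat}. With $r$ the Boyer-Lindquist radius minus $M$, and $\Delta=r^2+a^2-M^2-N^2$,
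\be
w=\frac{M+iN}{r-ia\cos\theta},\qquad \gamma=(\Delta-a^2\sin^2\theta)\Big(\frac{dr^2}\Delta+d\theta^2\Big)+\Delta\sin^2\theta\,d\phi^2.
\ee
Since $\gamma=\delta+\cO(r^{-2})$, passing to the coordinates \eqref{normal} does not change the dipole. We read off $D_z+iJ_z=ia(M+iN)$, that is,
\be
J_z=Ma,\qquad D_z=-Na.
\ee
Up to the sign convention for boosts, these are the values suggested in \cite{V} from the linearized second order fields.

Conversely, when $N\neq0$ we can always write $\bD+i\bJ=(M+iN)(\bb+i\mathbf a)$ with real $\bb$ and $\mathbf a$. By \eqref{gbar}, every two-patch vacuum solution with NUT charge therefore agrees through second order with a Poincar\'e transform of Kerr Taub-NUT. All values of $(M,N,u,\bD,\bJ)$ with $N\neq0$ occur, so Theorems \ref{first} and \ref{all} are sharp at this order.

\section{Conclusions}
\label{concl}

We have shown that a NUT charge with an invisible junction makes the Beig-Schmidt expansion stationary. The eight components of $(P^\mu,N^\mu)$ allowed by the linear theory reduce to five. This rigidity leads to an action in which the magnetic four-momentum can be varied with every integration by parts justified, and to conserved Lorentz charges.

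Some questions remain. Theorem \ref{all} does not exclude time dependence that decays faster than every power of $\rho$. Such terms cannot affect the charges or any integral over the hyperboloid at infinity, but the bulk part of Theorem \ref{var} assumes that they are absent. Unique continuation from infinity, as in \cite{AlS}, may remove this assumption. We have also not constructed a symplectic form, and we do not claim that the charges are Hamiltonian generators. That would require an analysis of the past and future boundaries along the lines of \cite{CD,GLNPZ}. Finally, our results do not constrain spacetimes in which the Misner string is a physical source and \eqref{glue} fails.

\appendix

\section{A Non-Zero Junction Term}
\label{seam}

Put $z=\cos\theta$, with $c=1$ in the north and $c=-1$ in the south. The tensor $k_{(2)ab}$ in appendix A of \cite{V} is traceless and divergence-free in each patch. Its non-zero components are
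\begin{align}
k_{\tau\theta}&=3\,\frac{\tanh\tau}{\cosh\tau}\sin\phi, &
k_{\tau\phi}&=3\,\frac{\tanh\tau}{\cosh\tau}\,z\sin\theta\cos\phi,\nonumber\\
k_{\theta\theta}&=-\frac{k_{\phi\phi}}{\sin^2\theta}=\frac{2(2c-3z+z^3)}{\sin^3\theta}\cosh\tau\sin\phi, &
k_{\theta\phi}&=\frac{z^4-4cz+3}{\sin^2\theta}\cosh\tau\cos\phi.
\end{align}
Take this as $\delta k_{ab}$ in \eqref{MMvar}, together with
\be
\s=\sech^3\tau\,\sin\theta\cos\theta\sin\phi,
\ee
which is a parity even solution of $(\Box+3)\s=0$.

The components $(k_{\tau\theta},k_{\tau\phi})$ form a Killing vector of the sphere, which is orthogonal to gradients. They drop out of the integral, and the corner terms vanish for the same reason. For the angular components we need
\be
\s_{\theta\theta}-\frac{\s_{\phi\phi}}{\sin^2\theta}=-2\s,\qquad \s_{\theta\phi}=-\sech^3\tau\,\sin^2\theta\cos\phi.
\ee
After the $\phi$ integration, \eqref{MMvar} becomes
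\be
-\pi\int d\tau\sech^4\tau\int_{-1}^1dz\,\frac{4z(2c-3z+z^3)+2(z^4-4cz+3)}{1-z^2}.
\ee
The numerator equals $6(1-z^2)^2$ for either value of $c$. The result is $-8\pi\int\sech^4\tau\,d\tau$, which is $-32\pi/3$ on the full hyperboloid. This fits with section \ref{rigid}: no family obeying \eqref{glue} can acquire NUT charge at first order from a solution with this $\s$.

\section{Calculation of $R[g_\pm]$}
\label{ricci}

In the frame $e_\mu=\partial_\mu-\cA_\mu\partial_t$ the components of $g_\pm$ are $\bar g_{\mu\nu}$, and $\det g_\pm=\det\bar g$. The structure functions are $c^\lambda{}_{\mu\nu}=-\delta^\lambda_t\cF_{\mu\nu}$.

By the Koszul formula, $R[g_\pm]$ is a sum of two parts. The first is the coordinate expression for $\bar R$ with $\partial_\mu\to e_\mu$ and second derivatives symmetrized. The second consists of full contractions of the types $c\,e\bar g$, $c\,c$ and $e\,c$, with universal coefficients. Because $\cF_{t\nu}=0$, all traces of $c$ vanish, and so does $c^\lambda{}_{\mu\nu}c^\mu{}_{\lambda\kappa}$. The only surviving contractions are $\cF^{\mu\nu}e_\mu\bar g_{\nu t}$ and $f\cF_{\mu\nu}\cF^{\mu\nu}$.

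Their coefficients are fixed by the stationary case. By the Kaluza-Klein formula, $A$ enters the scalar curvature of \eqref{stat} only through $\frac f4F_{\mu\nu}F^{\mu\nu}$. Substituting $F=d\bar A+\cF$, and using $\xi_\nu\cF^{\mu\nu}=0$, gives \eqref{LF}. It follows that in general $\sqrt{-g_\pm}R[g_\pm]$ is obtained from $\sqrt{-\bar g}\bar R+\cL_\cF$ by the substitution $\partial_\mu\to e_\mu$.

Each term produced by this substitution contains $\cA$, or a derivative of it, and a $t$-derivative of $\bar g$. Those of order $\rho^{-4}$ come from the linear part $\partial_\mu\partial_\nu H^{\mu\nu}$ of $\bar R$:
\be
e_\mu e_\nu H^{\mu\nu}-\partial_\mu\partial_\nu H^{\mu\nu}=-\partial_tW+\cA_\mu\cA_\nu\partial_t^2H^{\mu\nu}.
\ee
The last term, and all the others, are $\cO(\rho^{-5})$. They make up $Z_\pm$ in \eqref{split}.

\end{document}
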